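# Global Optimality of ADMM for Zero-One Composite Optimization with Random Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the zero-one composite optimization problem (0/1-COP), whose objective is a smooth function plus the number of positive entries of an affine map. Existing analyses of augmented Lagrangian methods for this NP-hard problem use a large penalty, usually with a data matrix of full row rank, and lead to a local minimizer. We consider random data with many more samples $n$ than features $p$, and show that the unmodified alternating direction method of multipliers (ADMM) with a moderate fixed penalty can solve the problem globally, up to statistical error. The multipliers perform sawtooth oscillations. After averaging them, ADMM is an inexact gradient method for the population objective, with the weight of the zero-one loss multiplied by $\pi^2/12$. In the binary response model with noise exponent $\gamma\in[0,1]$, it follows that ADMM reaches, from any starting point and in polynomially many iterations, a near-global minimizer at distance $\widetilde O((p/n)^{1/(1+2\gamma)})$ from the true parameter. This rate is minimax optimal up to logarithms. For $\gamma>0$ the method provably does not converge at this penalty, whereas with a very large penalty it never leaves its starting point. The results also hold for the linearized ADMM and the proximal augmented Lagrangian method.

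## 1. Introduction.

This paper concerns the zero-one composite optimization problem (0/1-COP)

$$\min_{w\in\mathbb R^p}\ f(w)+\lambda\|(Aw+b)_+\|_0, \tag{1}$$

where $f$ is smooth, $\lambda>0$, $A\in\mathbb R^{n\times p}$, $b\in\mathbb R^n$, and $\|u_+\|_0$ counts the positive entries of $u$. Each row of $(A,b)$ is a sample, and the second term counts the samples that $w$ gets wrong. The model covers the zero-one support vector machine (SVM) [17], the maximum score estimator [13] and the maximum rank correlation (MRC) estimator [8]. In the worst case it is NP-hard even to approximate [7]. Splitting methods work with the equivalent form

$$\min_{w,u}\ f(w)+\lambda\|u_+\|_0\quad\text{s.t.}\quad Aw+b=u. \tag{2}$$

Zhang and Xiu [19] proved that an inexact proximal augmented Lagrangian method (ALM) for (2) converges to a local minimizer when $A$ has full row rank, $f$ is strongly convex and the penalty is large. Zhang, Xiu and Qi [20] added a Newton inner solver and obtained a linear rate. Zhou et al. [21] gave a Newton method with local quadratic convergence. All of these methods aim at proximal stationary (P-stationary) points.

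For the ADMM, Li and Pong [11], Bolte, Sabach and Teboulle [2], and Boţ and Nguyen [3] established convergence to critical points when $A$ is surjective. Lin et al. [12] recently obtained stationarity for large fixed penalties under a subtransversality condition. Wang et al. [17] reported good accuracy for an ADMM variant on the SVM, and proved that its limit is a local minimizer if the limit exists.

This theory does not explain why direct minimization of the zero-one loss should produce a good solution. Full row rank is impossible when $n>p$. More seriously, local optimality carries little information: if $f=0$, then *every* point is a local minimizer of (1). The statistical guarantees for (1) concern its *global* minimizer, which attains the cube-root rate of Kim and Pollard [10] and is nearly minimax optimal in growing dimension (Mukherjee, Banerjee and Ritov [15]). We therefore ask whether an augmented Lagrangian method, applied to (2) as it stands, can match the global minimizer. We prove that it can, in a range of penalties where it need not converge.

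Two earlier ideas enter the argument. The first is to smooth the loss, as done by Horowitz [9] and by Feng, Ning and Zhao [6]. Diakonikolas et al. [5] observed that a smoothed zero-one loss has no bad stationary points under Massart noise and derived a polynomial-time learner. Our Lemma 3 is a version of their observation. The second is the principle that a fast oscillation smooths a discontinuous feedback, known in control theory as dither [18]. What is new here is that ADMM creates such an oscillation by itself, and that its effect can be computed accurately enough to give optimal rates.

Our contributions are the following. The symbol $\widetilde O$ hides powers of $\log n$.

- **An averaging theorem.** For a general class of sampling distributions and smooth, possibly nonconvex $f$, a block of ADMM iterations equals one inexact gradient step on an explicit smoothed population objective (Theorem 1). The same holds for the linearized ADMM and the proximal ALM.

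- **The problem that ADMM really solves.** The methods approach stationary points of the population problem with weight $\pi^2\lambda/12$ in place of $\lambda$ (Theorem 2). After correcting the weight, they reach the global minimum under a Polyak–Łojasiewicz inequality. We verify this inequality for the SVM with Gaussian classes.

- **Global optimality at the minimax rate.** In the binary response model, the methods reach a near-global minimizer of (1) from any starting point, and they estimate the true parameter at the optimal rate up to logarithms (Theorems 3 and 4). To our knowledge, no guarantee of this kind was known for an augmented Lagrangian method on (1).

- **Success without convergence.** For noise exponent $\gamma>0$, the constraint residual stays bounded away from zero at the optimal penalty. With a very large penalty, the iterates remain at the starting point (Theorem 5).

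Section 2 collects notation and sampling estimates, and Section 3 states the methods. Section 4 proves the averaging theorem and Section 5 derives global optimality. Applications are given in Section 6.

## 2. Notations and Preliminaries.

Norms are Euclidean or spectral, and $\|v\|_H^2:=\langle v,Hv\rangle$. The $i$th row of $(A,b)$ is $(a_i,b_i)$, and $r_i(w):=\langle a_i,w\rangle+b_i$. The augmented Lagrangian of (2) is

$$\mathcal L_\rho(w,u,z):=f(w)+\lambda\|u_+\|_0+\langle z,Aw+b-u\rangle+\tfrac\rho2\|Aw+b-u\|^2 .$$

After rescaling we may assume $\lambda=1/n$. The objective of (1) is then $F_n:=f+R_n$, where $R_n(w):=\frac1n|\{i:r_i(w)>0\}|$. We take $n\ge3$ and set

$$\tau:=\sqrt{2\lambda/\rho},\qquad h:=\frac{\tau^2}{2}=\frac1{n\rho},\qquad L:=\log n,\qquad \sigma:=\tau+\sqrt{\frac{p}{n\tau}} .$$

Choosing $\rho$ is the same as choosing the threshold $\tau$. We always have $\sigma\ge(p/n)^{1/3}$, and $\sigma\le1$ implies $n\tau\ge p$.

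The letters $c,C$ denote positive constants that may change from line to line. They depend only on the number $\kappa$ in Assumption 1 and on quantities that we list, never on $n$, $p$ or $\tau$.

**Property 1 ([17, 21]).** The minimizers of $u\mapsto\lambda\mathbf 1[u>0]+\frac\rho2(u-s)^2$ form the set $s-\tau\Gamma(s/\tau)$, where

$$\Gamma(s):=\{s\}\ \text{ if }0<s<1,\qquad \Gamma(1):=\{0,1\},\qquad \Gamma(s):=\{0\}\ \text{ otherwise}.$$

In particular, no minimizer lies in $(0,\tau)$.

The following two functions will describe the averaged multiplier and the averaged loss:

$$\psi(x):=\frac x2\Big\lfloor\frac1x\Big\rfloor\ \ (x>0),\qquad \psi(x):=0\ \ (x\le0),\qquad \Psi(x):=2\int_0^x\psi .$$

**Property 2.** We have $0\le\psi\le1/2$, $\psi=0$ outside $(0,1]$, and $\Psi(1)=\pi^2/12$. For $0<s<1$, the total variation of $\psi\mathbf 1_{(s,1]}$ is at most $C\log(e/s)$.

*Proof.* On $(\frac1{m+1},\frac1m]$ we have $\psi(x)=mx/2$. Thus $\psi$ rises by $\frac1{2(m+1)}$ on this interval and then drops by $\frac1{2m}$. This gives the bounds. Moreover,

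$$\Psi(1)=\frac12\sum_{m\ge1}m\Big(\frac1{m^2}-\frac1{(m+1)^2}\Big)=\frac12\sum_{m\ge1}\frac1{m^2}=\frac{\pi^2}{12}.\qquad\square$$

**Assumption 1.** The rows $(a_i,b_i)$ are independent copies of a random vector $(a,b)$, and $r(w):=\langle a,w\rangle+b$. There are $\kappa\ge1$ and an open set $W\subseteq\mathbb R^p$ such that:

(a) $\mathbb E\exp(\langle a,v\rangle^2/\kappa^2)\le2$ for all unit vectors $v$, and $\mathbb E\,aa^\top\succeq I/\kappa$;

(b) for each $w\in W$, the variable $r(w)$ has a density bounded by $\kappa$;

(c) $\nabla f$ is $\kappa$-Lipschitz on $\mathbb R^p$, and $\|\nabla f\|\le\kappa$ on $W$.

Let $W^\circ$ be the set of points whose closed $1/\kappa$-ball lies in $W$. Define

$$R(w):=\mathbb P(r(w)>0),\qquad R_\tau(w):=\mathbb E\,\Psi(r(w)/\tau),\qquad G_\tau:=f+R_\tau .$$

The function $\Psi$ is Lipschitz and is differentiable outside a countable set. So (b) and dominated convergence give

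$$\nabla R_\tau(w)=\frac2\tau\,\mathbb E\big[\psi(r(w)/\tau)\,a\big],\qquad w\in W. \tag{3}$$

All randomness is confined to the next lemma. We write $\mathbb P_n$ for the empirical distribution of the rows.

**Lemma 1 (Sample Estimates).** Suppose that Assumption 1 holds and $L^4\sigma\le c$. Put $B:=\kappa\sqrt{32L}$. There is an event $\mathcal E$ of probability at least $1-3/n$ on which the following hold.

(i) $cI\preceq A^\top A/n\preceq CI$.

(ii) For each unit vector $v$, the set $J(v):=\{i:|\langle a_i,v\rangle|>B\}$ satisfies $|J(v)|\le p$ and $\sum_{i\in J(v)}|\langle a_i,v\rangle|\le pB$.

(iii) Every intersection $S$ of at most four open or closed halfspaces of $\mathbb R^{p+1}$ satisfies
$$|\mathbb P_nS-\mathbb PS|\le C\big(\sqrt{\mathbb PS\cdot pL/n}+pL/n\big).$$

(iv) For each $w\in W$ and each interval $I$, $\ |\{i:r_i(w)/\tau\in I\}|\le Cn\tau(|I|+\sigma)$.

(v) For each $w\in W$, $\ \big\|\frac2{n\tau}\sum_i\psi(r_i(w)/\tau)a_i-\nabla R_\tau(w)\big\|\le CL^2\sigma$.

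*Proof.* (i) By [16, Remark 5.40], with probability at least $1-1/n$ we have $\|A^\top A/n-\mathbb Eaa^\top\|\le\max\{t,t^2\}$, where $t=C\sqrt{(p+L)/n}$. This is small because $p/n\le\sigma^3$.

(ii) Let $A_J$ be the submatrix with rows in $J$. For fixed $J$ and a fixed unit vector $v$, Markov's inequality gives $\mathbb P(\|A_Jv\|^2>\kappa^2t)\le2^{|J|}e^{-t}$. Take $t=2p+4|J|L$, and apply a union bound over all nonempty $J$ and a $1/2$-net of the sphere with at most $5^p$ points. With probability at least $1-1/n$,

$$\|A_J\|^2\le8\kappa^2p+\tfrac12|J|B^2\quad\text{for all }J.$$

For $J=J(v)$ we also have $|J|B^2\le\|A_Jv\|^2$. Hence $\|A_Jv\|^2\le16\kappa^2p\le pB^2$, and both claims follow.

(iii) These sets cut out at most $e^{CpL}$ subsets of any $2n$ points. The relative deviation inequalities [4, Theorem 5.1] then state that, with probability at least $1-1/n$, both $(\mathbb PS-\mathbb P_nS)/\sqrt{\mathbb PS}$ and $(\mathbb P_nS-\mathbb PS)/\sqrt{\mathbb P_nS}$ are at most $C\sqrt{pL/n}$ for all $S$. This implies (iii).

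(iv) By (iii), $\mathbb P_nS\le2\mathbb PS+CpL/n$. Now use Assumption 1(b) and $pL/(n\tau)\le L\sigma^2\le\sigma$.

(v) Fix a unit vector $v$, put $\alpha=\langle a,v\rangle$, and compare the empirical and true means of $\frac2\tau\psi(r/\tau)\alpha$.

The part with $|\alpha|>B$ contributes at most $B\sigma^2$ to the empirical mean, by (ii). It contributes at most $Cn^{-16}/\tau\le C\sigma$ to the true mean. The part with $|\alpha|\le B$ and $0<r/\tau\le\sigma$ contributes at most $CB\sigma$ to each mean, by (iv) and Assumption 1(b).

For the remaining part, Property 2 writes $\psi\mathbf 1_{(\sigma,1]}$ as a signed mixture of indicators of subintervals of $(0,1]$, with total mass at most $CL$. Also

$$\alpha\mathbf 1[|\alpha|\le B]=\int_0^B\big(\mathbf 1[s<\alpha\le B]-\mathbf 1[-B\le\alpha<-s]\big)\,ds .$$

The product is therefore a signed mixture, of mass at most $CBL$, of indicators of sets as in (iii), each with probability at most $\kappa\tau$. So the two means of this part differ by at most

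$$\frac{CBL}\tau\Big(\sqrt{\tau pL/n}+pL/n\Big)\le CL^2\sigma.\qquad\square$$

We record a consequence of (ii). If $\theta\in[0,1]^n$ has $N$ nonzero entries, then

$$\|A^\top\theta\|\le(N+p)B. \tag{4}$$

## 3. ADMM and Related Methods for 0/1-COP.

Our main object is the classical method.

> **Algorithm 1 (ADMM).** Fix $\rho>0$, take any $w^0$, and set $z^0=0$. For $k=0,1,\dots$ compute:
>
> **u-step:** $u^{k+1}\in\arg\min_u\mathcal L_\rho(w^k,u,z^k)$.
>
> **w-step:** $w^{k+1}\in\arg\min_w\mathcal L_\rho(w,u^{k+1},z^k)$.
>
> **Multiplier step:** $z^{k+1}=z^k+\rho(Aw^{k+1}+b-u^{k+1})$.

We also treat two variants with the same multiplier step. Both use a parameter $\mu$ with $1/\kappa\le\mu/(n\rho)\le\kappa$.

- The *linearized ADMM* [2, 3] replaces the w-step by $w^{k+1}=w^k-\mu^{-1}\nabla_w\mathcal L_\rho(w^k,u^{k+1},z^k)$.
- The *proximal ALM* takes any $(w^{k+1},u^{k+1})$ at which $\mathcal L_\rho(w,u,z^k)+\frac\mu2\|w-w^k\|^2$ is stationary in $w$ and minimal in $u$. This includes the method of [19] with inner tolerance zero.

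Ties may be broken arbitrarily. The three methods share one recursion.

**Property 3.** Put $w^{-1}:=w^0$ and $\theta^{-1}:=0$. Each method generates vectors $\theta^k\in[0,1]^n$ such that

$$H(w^{k+1}-w^k)=-h\big(\nabla f(\widetilde w^k)+g^k\big),\qquad g^k:=\frac2{n\tau}A^\top\theta^k, \tag{5}$$

$$\theta_i^k\in\Gamma\big(\theta_i^{k-1}+r_i(\widehat w^k)/\tau\big),\qquad i=1,\dots,n, \tag{6}$$

with the following choices.

| Method | $H$ | $\widetilde w^k$ | $\widehat w^k$ |
|---|---|---|---|
| ADMM | $A^\top A/n$ | $w^{k+1}$ | $2w^k-w^{k-1}$ |
| Linearized ADMM | $\mu hI$ | $w^k$ | $2w^k-w^{k-1}$ |
| Proximal ALM | $\mu hI$ | $w^{k+1}$ | $w^{k+1}$ |

*Proof.* For the first two methods, put $s^k:=Aw^k+b+z^k/\rho$ and $\tau\theta^k:=s^k-u^{k+1}$. Property 1 gives $\theta^k_i\in\Gamma(s_i^k/\tau)$. The multiplier step reads $z^{k+1}/\rho=\tau\theta^k+A(w^{k+1}-w^k)$. Therefore $s^{k+1}=\tau\theta^k+A\widehat w^{k+1}+b$, which gives (6). The w-step, multiplied by $h$, is (5), since $\rho\tau=2/(n\tau)$.

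For the proximal ALM, put $\theta^k:=z^{k+1}/(\rho\tau)$. Minimality in $u$ gives (6), and stationarity in $w$ gives (5). $\square$

On $\mathcal E$ we have $cI\preceq H\preceq CI$ in all three cases. All subproblems then have solutions, because $h$ is small.

## 4. Multiplier Averaging.

Suppose that the scaled residual $r_i/\tau$ in (6) is held at a value $x\in(0,1)$ with $1/x$ not an integer. Then $\theta_i^k$ runs periodically through $x,2x,\dots,\lfloor1/x\rfloor x,0$, and its mean is $\psi(x)$. The next lemma shows that this survives arbitrary small perturbations of the input, except near the jumps of $\psi$.

**Lemma 2 (Sawtooth Lemma).** Let $K$ be a positive integer, $1/K\le\delta\le1$ and $x\in\mathbb R$. Let $\theta^{-1}\in[0,1]$ and $\theta^t\in\Gamma(\theta^{t-1}+\xi^t)$, where $|\xi^t-x|\le\delta$ for $0\le t<K$. Then for $1\le j\le K$,

$$\Big|\sum_{t<j}\theta^t-j\psi(x)\Big|\le K\omega_\delta(x),$$

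where

$$\omega_\delta(x):=\mathbf 1[|x|\le2]\min\Big\{1,\frac{9\delta}{|x|}\Big\}+\sum_{1\le m\le1/\delta}\frac1m\,\mathbf 1\Big[\Big|x-\frac1m\Big|\le\delta\Big].$$

*Proof.* The left side is always at most $K$, which settles the case $|x|\le2\delta$. We consider three further cases.

Case I: $|x|>2$. Then $\theta^{t-1}+\xi^t\notin[0,1]$, so all $\theta^t$ vanish, and so does $\psi(x)$.

Case II: $-2\le x<-2\delta$. Then $\psi(x)=0$ and $\theta^t\le\max\{0,\theta^{t-1}-|x|/2\}$. At most $2/|x|\le2K\delta/|x|$ terms are nonzero.

Case III: $2\delta<x\le2$. Now $\xi^t\ge x/2$, so a run of nonzero terms has length at most $2/x$. Cut $\theta^0,\dots,\theta^{j-1}$ after each zero term. The first and last pieces together have length at most $4/x+2\le8K\delta/x$, and each of their terms is within $1$ of $\psi(x)$.

Every other piece has the form $S_1,\dots,S_N,0$ with $N\ge0$. Here $S_t$ is a sum of $t$ consecutive inputs, and the final zero means that $S_{N+1}\ge1$. Hence

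$$N(x-\delta)\le1\le(N+1)(x+\delta).$$

The mean of the piece is within $N\delta/2\le\delta/x$ of $Nx/2$.

Let $N_0:=\lfloor1/x\rfloor$, and let $m$ be an integer with $\min\{N,N_0\}<m\le\max\{N,N_0\}$. The last display gives $|x-1/m|\le\delta$, and thus $1/m\ge x/2>\delta$. Summing over these $m$ shows that $|Nx/2-\psi(x)|=|N-N_0|x/2$ is at most the sum in the definition of $\omega_\delta(x)$. Adding the estimates for all pieces completes the proof. $\square$

We now show that the iterates move slowly enough for Lemma 2 to apply. The oscillation itself moves $w^k$, so the argument has to bound the displacement and the averaging error in terms of each other.

**Theorem 1 (Averaging Theorem).** Suppose that Assumption 1 holds, and let $\varepsilon\in(0,1]$. There are constants $c,C$, depending only on $\kappa$ and $\varepsilon$, with the following property. If $L^4\sigma\le c$, then there is a positive integer $K$ with $\eta:=Kh\le\tau$ such that, on $\mathcal E$, every run of each of the three methods satisfies

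$$w^{k+j}=w^k-hH^{-1}\big(j\nabla G_\tau(w^k)+Ke_{k,j}\big),\qquad \|e_{k,j}\|\le\varepsilon\|\nabla G_\tau(w^k)\|+CL^4\sigma, \tag{7}$$

and $\|w^{k+j}-w^k\|\le1/\kappa$, whenever $w^k\in W^\circ$ and $1\le j\le K$.

*Proof.* Set $K:=\lceil c_0\varepsilon/(L^2\sigma)\rceil$, where $c_0\le1/2$ depends only on $\kappa$ and is fixed below. For small $c$ we have $2\le K\le2c_0\varepsilon/(L^2\sigma)$. Hence $K\sigma\le1$ and $\eta\le\tau$. In this proof, $C$ does not depend on $c_0$ or $\varepsilon$.

*Step 1: single steps are short.* If $w^t$ or $w^{t+1}$ lies in $W$, then $\|\nabla f(\widetilde w^t)\|\le\kappa+\kappa\|w^{t+1}-w^t\|$. So (5) gives

$$\|w^{t+1}-w^t\|\le Ch(1+\|g^t\|).$$

By (4), we always have $\|g^t\|\le4B/\tau$. Such a step therefore has length at most $C\tau B$, which is small.

Now suppose $\|w^t-w^k\|\le1/(2\kappa)$. The bound just proved, applied to the steps before and after $w^t$, shows that $\widehat w^t\in W$. By (6), $\theta_i^t\ne0$ forces $|r_i(\widehat w^t)|\le\tau$. Lemma 1(iv) and (4) then give $\|g^t\|\le CB$, and so

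$$\|w^{t+1}-w^t\|\le ChB. \tag{8}$$

This applies to $t=k-1$, where it is trivial if $k=0$. Since $CKhB\le C\tau B\le1/(2\kappa)$, it applies by induction to all $k\le t<k+K$.

*Step 2: averaging over the block.* Let $D:=\max_{j\le K}\|w^{k+j}-w^k\|$. By (8), $D\le CKhB$ and $\|\widehat w^t-w^k\|\le D+ChB$ for $k\le t<k+K$. Put

$$\delta:=\frac{B(D+ChB)}\tau+\frac1K,\qquad x_i:=\frac{r_i(w^k)}\tau .$$

Then $\delta\ge1/K\ge\sigma$. Also $\delta\le CLK\tau+1/2\le1$ if $c_0$ is small.

Let $J^*$ be the union of the sets $J(v)$ over the directions $v$ of the nonzero vectors $\widehat w^t-w^k$, $k\le t<k+K$. By Lemma 1(ii), $|J^*|\le Kp$. For $i\notin J^*$, all inputs $r_i(\widehat w^t)/\tau$ of the block lie within $\delta$ of $x_i$, so Lemma 2 applies to coordinate $i$.

The first term of $\omega_\delta(x)$ is at most $\sum_s18\cdot2^{-s}\mathbf 1[|x|\le2^s\delta]$, summed over the integers $0\le s\le1+\log_2(2/\delta)$. Lemma 1(iv) and $\delta\ge\sigma\ge n^{-1/3}$ therefore yield

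$$\sum_i\omega_\delta(x_i)\le Cn\tau\delta L .$$

Fix a unit vector $v$ and $j\le K$. We treat separately the indices in $J(v)$, those in $J^*\setminus J(v)$, and the rest. This gives

$$\frac2{n\tau}\sum_i|\langle a_i,v\rangle|\,\Big|\sum_{t<j}\theta_i^{k+t}-j\psi(x_i)\Big|\le\frac{2K}{n\tau}\big(pB+KpB+CBn\tau\delta L\big)\le CKBL\delta, \tag{9}$$

where we used $Kp/(n\tau)\le K\sigma^2\le\delta$.

*Step 3: closing the estimate.* Summing (5) gives the identity in (7) with

$$Ke_{k,j}:=\sum_{t<j}\big(\nabla f(\widetilde w^{k+t})+g^{k+t}\big)-j\nabla G_\tau(w^k).$$

Let $E:=\max_j\|e_{k,j}\|$ and $\Delta:=\|\nabla G_\tau(w^k)\|$. From (9), Lemma 1(v) and the smoothness of $f$,

$$E\le C(BL\delta+L^2\sigma+D)\le C\Big(\frac{L^2D}\tau+L^{5/2}\sigma+\frac{L^{3/2}}K\Big).$$

On the other hand, the identity in (7) gives $D\le CKh(\Delta+E)$. Therefore

$$\frac{L^2D}\tau\le CL^2K\tau(\Delta+E)\le Cc_0\varepsilon(\Delta+E).$$

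Choose $c_0$ so small that this term contributes at most $\frac\varepsilon2(\Delta+E)$ to the bound on $E$. Since $1/K\le L^2\sigma/(c_0\varepsilon)$, we obtain $E\le\varepsilon\Delta+CL^4\sigma/(c_0\varepsilon)$. $\square$

**Remark 1.** The block length $K$ appears only in the analysis. The methods do not average anything, and the results below concern their actual iterates.

## 5. Global Optimality Analysis.

### 5.1. General objectives.

To pass from $R_\tau$ to $R$ we need smoothness of the sampling distribution.

**Assumption 2.** The gradient $\nabla_w\mathbb P(r(w)>s)$ exists and is $\kappa$-Lipschitz in $(w,s)$ on $W\times[0,1/\kappa]$.

**Theorem 2 (Effective Objective).** Suppose that Assumptions 1 and 2 hold and $L^4\sigma\le c$. Define

$$G:=f+\frac{\pi^2}{12}R,\qquad G_*:=\inf G,\qquad \Omega:=\{w:G(w)\le G(w^0)+1/\kappa\}.$$

Suppose that $G(w^0)-G_*\le\kappa$ and $\Omega\subseteq W^\circ$. On $\mathcal E$, each of the three methods has the following properties.

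(i) For some $N\le(\tau L^4\sigma)^{-2}$ we have $\frac1N\sum_{k<N}\|\nabla G(w^k)\|^2\le CL^8\sigma^2$.

(ii) If $G-G_*\le\kappa\|\nabla G\|^2$ on $\Omega$, then $G(w^k)-G_*\le C(e^{-c\tau^2k}+L^8\sigma^2)$ for all $k$.

*Proof.* We have $R_\tau(w)=\int_0^12\psi(s)\,\mathbb P(r(w)>\tau s)\,ds$. Property 2 and Assumption 2 then give $\|\nabla G_\tau-\nabla G\|\le\kappa\tau$ on $W$. So (7) holds with $G$ in place of $G_\tau$.

Take $\varepsilon$ small relative to the condition number of $H$. Since $\nabla G$ is Lipschitz on $W$ and $\eta$ is small, the descent lemma gives, whenever $w^k\in\Omega$,

$$G(w^{k+K})\le G(w^k)-c\eta\|\nabla G(w^k)\|^2+C\eta L^8\sigma^2. \tag{10}$$

Within the block, (7) gives

$$\|w^{k+j}-w^k\|\le C\eta\big(\|\nabla G(w^k)\|+L^4\sigma\big). \tag{11}$$

(i) Take $\lfloor c_1/(\eta L^8\sigma^2)\rfloor$ blocks, with $c_1$ small, and let $N$ be their total length. By (10), $G$ increases by at most $1/\kappa$ over these blocks, so each of them starts in $\Omega$. Summing (10) shows that the mean of $\|\nabla G\|^2$ over their starting points is at most $CL^8\sigma^2$. By (11), the same is true of the mean over all $N$ iterates.

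(ii) Now (10) becomes

$$G(w^{k+K})-G_*\le(1-c\eta)(G(w^k)-G_*)+C\eta L^8\sigma^2 .$$

By induction, all blocks start in $\Omega$, and the claim holds when $K$ divides $k$. Within a block, (11) and then (10) give

$$G(w^{k+j})-G(w^k)\le C\eta\big(\|\nabla G(w^k)\|^2+L^8\sigma^2\big)\le C\big(G(w^k)-G_*+L^8\sigma^2\big).\qquad\square$$

The population counterpart of (1) is $F:=f+R$. A point in $W$ can be stationary for both $F$ and $G$ only if $\nabla R$ vanishes there. So the methods, in general, solve (1) with the wrong weight. The remedy is to run them with weight $12\lambda/\pi^2$. In our normalization this means replacing $f$ by $\frac{\pi^2}{12}f$, so that $G=\frac{\pi^2}{12}F$.

**Corollary 1.** Run any of the three methods with the corrected weight and $\tau=(p/n)^{1/3}$, and suppose that the hypotheses of Theorem 2(ii) hold. On $\mathcal E$, for all $k\ge C(n/p)^{2/3}L$,

$$F(w^k)-\inf F\le CL^8(p/n)^{2/3},\qquad F_n(w^k)-\inf F_n\le C\big(L^8(p/n)^{2/3}+\sqrt{pL/n}\big).$$

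*Proof.* Here $\sigma=2(p/n)^{1/3}$, and $\sup_w|F_n-F|\le C\sqrt{pL/n}$ by Lemma 1(iii). $\square$

### 5.2. The binary response model.

We now treat a model in which no assumption on the shape of the objective is needed. A sample consists of covariates $(x_0,x)\in\mathbb R\times\mathbb R^p$ and a label $y\in\{-1,1\}$. The vector $x$ may contain an intercept. As in [9], the coefficient of $x_0$ is normalized to one, and the classifier is the sign of $t_w:=x_0+\langle x,w\rangle$. Minimizing the number of errors is problem (1) with

$$f=0,\qquad a=-yx,\qquad b=-yx_0 .$$

Write $M(x_0,x):=\mathbb E[y\mid x_0,x]$ and $t_*:=t_{w^*}$.

**Assumption 3.** The samples are independent and identically distributed, and there are $w^*\in\mathbb R^p$, $\kappa\ge1$ and $\gamma\in[0,1]$ such that:

(a) $x$ satisfies Assumption 1(a);

(b) given $x$, the variable $x_0$ has a density $q(\cdot\mid x)$ that is bounded by $\kappa$ and $\kappa$-Lipschitz;

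(c) for each $D$ there is $q_D>0$ with $\mathbb E[xx^\top q(-\langle x,w\rangle\mid x)]\succeq q_DI$ whenever $\|w-w^*\|\le D$;

(d) $\kappa^{-1}\min\{1,|t_*|\}^\gamma\le M\cdot\operatorname{sign}(t_*)\le\kappa|t_*|^\gamma$ whenever $t_*\neq0$.

Standard Gaussian covariates satisfy (a)–(c), with $q_D=(2\pi)^{-1/2}(1+(\|w^*\|+D)^2)^{-3/2}$. The function $M$ need not be continuous, and it need not depend on the covariates only through $t_*$.

Assumption 3 implies Assumption 1 with $W=\mathbb R^p$ and $2\kappa$ in place of $\kappa$. In this subsection, constants may also depend on $D$ and on the numbers in (c), but not on $\gamma$.

**Lemma 3 (Descent Direction).** Suppose that Assumption 3 holds, $\tau\le1$ and $D\ge1$. If $v:=w-w^*$ satisfies $0<\|v\|\le D$, then

$$\langle\nabla R_\tau(w),v\rangle\ge c\|v\|^{1+\gamma}-C\tau(\|v\|+\tau^\gamma),\qquad \|\nabla R_\tau(w)\|\le C(\|v\|^\gamma+\tau^\gamma).$$

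The second bound also holds at $v=0$.

*Proof.* Let $q_s$ and $M_s$ be the values of $q$ and $M$ at $x_0=\tau s-\langle x,w\rangle$. At this point $t_w=\tau s$ and $t_*=\tau s+\xi$, where $\xi:=-\langle x,v\rangle$. Averaging (3) over $y$ and then over $x_0$ gives

$$\nabla R_\tau(w)=\int_0^1\psi(s)\,\mathbb E[x(q_s-q_{-s})]\,ds-\int_{-1}^1\psi(|s|)\,\mathbb E[xM_sq_s]\,ds .$$

The first integral has norm at most $C\tau$, because $q$ is Lipschitz. Since $|M_s|\le\kappa(|\xi|^\gamma+\tau^\gamma)$ and $x$ is sub-Gaussian, the second bound follows.

For the first bound we claim that, for almost every $s\in[-1,1]$,

$$\xi M_s\ge c|\xi|\min\{1,|\xi|\}^\gamma-C\tau^{1+\gamma}.$$

If $|\xi|\ge2\tau$, then $t_*$ has the sign of $\xi$ and $|t_*|\ge|\xi|/2$, so the claim follows from (d). If $|\xi|<2\tau$, then both $|\xi M_s|$ and $|\xi|^{1+\gamma}$ are at most $C\tau^{1+\gamma}$. Using the claim and $|q_s-q_0|\le\kappa\tau$, we get

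$$\langle\nabla R_\tau(w),v\rangle\ge c\,\mathbb E\big[|\xi|\min\{1,|\xi|\}^\gamma q_0\big]-C\tau(\|v\|+\tau^\gamma).$$

Put $\alpha:=\xi/\|v\|$. Then $|\xi|\min\{1,|\xi|\}^\gamma\ge D^{-1}\|v\|^{1+\gamma}\min\{|\alpha|,\alpha^2\}$. By (c) and the Cauchy–Schwarz inequality,

$$q_D^2\le(\mathbb E[\alpha^2q_0])^2\le\mathbb E[\min\{|\alpha|,\alpha^2\}q_0]\cdot\mathbb E[\max\{\alpha^2,|\alpha|^3\}q_0].$$

The last factor is at most $C$, which completes the proof. $\square$

**Theorem 3 (Global Optimality).** Suppose that Assumption 3 holds, and let $D\ge1$. For a sufficiently large constant $\Lambda_0$, put

$$\Lambda:=\Lambda_0L^4,\qquad \zeta:=\Big(\frac{\Lambda^3p}n\Big)^{1/(1+2\gamma)},\qquad \tau:=\frac\zeta\Lambda,$$

and suppose that $\zeta\le1$. With probability at least $1-3/n$, each of the three methods, started at any $w^0$ with $\|w^0-w^*\|\le D$, satisfies

$$\|w^k-w^*\|\le C\big(\zeta+e^{-c\tau^2k}\big)\quad\text{for all }k, \tag{12}$$

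$$R_n(w^k)-\min_{w\in\mathbb R^p}R_n(w)\le C\zeta^{1+\gamma}\quad\text{for all }k\ge C\tau^{-2}L. \tag{13}$$

*Proof.* We have $\sigma=(\zeta+\zeta^\gamma)/\Lambda$, so $L^4\sigma\le2\zeta^\gamma/\Lambda_0$. Thus Theorem 1 applies when $\Lambda_0$ is large. We work on $\mathcal E$.

Let $c_HI\preceq H\preceq C_HI$, and use Lemma 3 on the ball of radius $D':=2D\sqrt{C_H/c_H}$. The constants are chosen in this order: those of Lemma 3, then $\varepsilon$, then $\Lambda_0$.

Consider a block starting at $w^k$, where $v:=w^k-w^*$ satisfies $\|v\|\le D'$. By (7) and Lemma 3,

$$\|w^{k+j}-w^k\|\le C\eta\le C\tau\le\zeta,\qquad j\le K. \tag{14}$$

Write $v^+:=w^{k+K}-w^*=v-\eta H^{-1}d$, where $d:=\nabla R_\tau(w^k)+e_{k,K}$.

Case I: $\|v\|<\zeta$. Then $\|v^+\|\le2\zeta$ by (14).

Case II: $\|v\|\ge\zeta$. Then

$$\tau\le\|v\|/\Lambda_0,\qquad \tau\le\|v\|^\gamma/\Lambda_0,\qquad L^4\sigma\le2\|v\|^\gamma/\Lambda_0 .$$

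For small $\varepsilon$ and large $\Lambda_0$, Lemma 3 and (7) give $\langle d,v\rangle\ge c\|v\|^{1+\gamma}$ and $\|d\|\le C\|v\|^\gamma$. Using $\eta\le\|v\|/\Lambda_0$ and $\|v\|\le D'$, we obtain

$$\|v^+\|_H^2=\|v\|_H^2-2\eta\langle d,v\rangle+\eta^2\|d\|_{H^{-1}}^2\le\|v\|_H^2-c\eta\|v\|^{1+\gamma}\le(1-c\eta)\|v\|_H^2 .$$

By induction on $s$,

$$\|w^{sK}-w^*\|_H\le\max\big\{(1-c\eta)^{s/2}\|w^0-w^*\|_H,\ 2\sqrt{C_H}\,\zeta\big\}.$$

In particular, every block starts in the ball of radius $D'$. Since $\eta=K\tau^2/2$, this bound and (14) prove (12).

For (13), let $\Delta(w)$ be the probability that $t_w$ and $t_*$ have different signs. The excess risk $R(w)-R(w^*)$ is the expectation of $|M|$ over this event. We have $\mathbb P(|t_*|\le s)\le2\kappa s$. Taking $s=\Delta(w)/(4\kappa)$ and using (d) gives

$$R(w)-R(w^*)\ge c\Delta(w)^{1+\gamma}\quad\text{for all }w .$$

Apply Lemma 1(iii) to the sets $\{r(w)>0\ge r(w^*)\}$ and $\{r(w^*)>0\ge r(w)\}$. Since $pL/n\le\zeta^{1+2\gamma}$, we get

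$$\big|(R_n-R)(w)-(R_n-R)(w^*)\big|\le C\sqrt{\Delta(w)\zeta^{1+2\gamma}}+C\zeta^{1+2\gamma}. \tag{15}$$

If $\Delta(w)$ exceeds a large multiple of $\zeta$, the right side of (15) is smaller than the excess risk. Otherwise it is at most $C\zeta^{1+\gamma}$. Hence

$$\min R_n\ge R_n(w^*)-C\zeta^{1+\gamma}.$$

Finally, for $k\ge C\tau^{-2}L$, (12) gives $\|w^k-w^*\|\le C\zeta$. The signs of $t_{w^k}$ and $t_*$ can differ only if $|t_*|\le|\langle x,w^k-w^*\rangle|$. Therefore $\Delta(w^k)\le C\zeta$, and (d) gives $R(w^k)-R(w^*)\le C\zeta^{1+\gamma}$. By (15), $R_n(w^k)\le R_n(w^*)+C\zeta^{1+\gamma}$. $\square$

**Remark 2 (Corrupted labels).** Suppose that an adversary sees the sample and flips $N$ labels, which multiplies $N$ rows of $(A,b)$ by $-1$. Parts (i) and (ii) of Lemma 1 are unaffected. Parts (iv) and (v) remain true if $N/(n\tau)$ is added to $\sigma$, by (ii). The proof of Theorem 1 uses only these four parts. Hence (12) still holds if $\zeta$ is replaced by $\max\{\zeta,(\Lambda^2N/n)^{1/(1+\gamma)}\}$ throughout.

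Next we show that (12) is optimal up to logarithms. Lower bounds of this type are known [14, 15]. We include the standard argument because our class is defined by a two-sided condition.

**Theorem 4 (Lower Bound).** Let $p\le n$ and $\gamma\in[0,1]$. For every estimator $\overline w$ there is a distribution satisfying Assumption 3, with standard Gaussian covariates, $\kappa=3$ and $\|w^*\|\le1$, under which

$$\mathbb P\big(\|\overline w-w^*\|\ge c(p/n)^{1/(1+2\gamma)}\big)\ge1/4 .$$

*Proof.* Put $m(t):=\frac12\operatorname{sign}(t)\min\{1,|t|\}^\gamma$. For $\|w\|\le1$, define $M_w:=m(x_0)$ if $|x_0|\ge2|\langle x,w\rangle|$, and $M_w:=m(t_w)$ otherwise. In the first case $t_w$ has the sign of $x_0$ and $|x_0|/2\le|t_w|\le3|x_0|/2$. So $M_w$ satisfies (d) with $w^*=w$.

The Kullback–Leibler divergence of one sample under $M_w$ from one sample under $M_0$ is at most

$$\mathbb E\frac{(M_w-M_0)^2}{1-M_0^2}\le C\,\mathbb E\big[|\langle x,w\rangle|^{2\gamma}\mathbf 1[|x_0|<2|\langle x,w\rangle|]\big]\le C\|w\|^{1+2\gamma}.$$

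The ball of radius $s:=(c_1p/n)^{1/(1+2\gamma)}$ contains $4^p$ points at mutual distance at least $s/4$. For small $c_1$, the mutual information between a uniformly chosen such point and the sample is at most $\frac14\log4^p$. By Fano's inequality, any rule misidentifies the point with probability at least $1-\frac14-\frac{\log2}{p\log4}\ge\frac14$. An estimator with error less than $s/8$ would identify it. $\square$

The last theorem shows that Theorem 3 lies outside the reach of a convergence analysis.

**Theorem 5 (Oscillation and Stalling).** Suppose that Assumption 3 holds.

(i) In the setting of Theorem 3, suppose also that $\gamma>0$ and $\zeta^\gamma\le c$. On $\mathcal E$, for every $k\ge C\tau^{-2}L$, at least $cn\tau$ entries of $Aw^k+b-u^k$ have modulus at least $\tau/3$. In particular, $\{z^k\}$ does not converge.

(ii) Suppose instead that $\tau\le n^{-2}$ and that $w^0$ does not depend on the data. With probability at least $1-2\kappa/n$, the linearized ADMM has $w^k=w^0$ for all $k$. So does ADMM if $A$ has full column rank.

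*Proof.* (i) Let $\|w-w^*\|\le C\zeta$ and $I:=[\tau/3,2\tau/3]$. In the notation of Lemma 3, $q_D^2\le\mathbb E[\alpha^4q_0]\,\mathbb E[q_0]$, so $\mathbb E[q_0]\ge c$. By (b) and (d),

$$\mathbb P(r(w)\in I)\ge\tfrac12\mathbb E\big[(1-|M|)\mathbf 1[|t_w|\in I]\big]\ge\tfrac\tau3\big(\mathbb E[q_0]-\kappa\tau\big)-C\tau\zeta^\gamma\ge c\tau .$$

Since $pL/(n\tau)\le\sigma$ is small, Lemma 1(iii) shows that at least $cn\tau$ residuals $r_i(w)$ lie in $I$. This holds for all such $w$, and hence for $w=w^k$ by (12). By Property 1, no entry of $u^k$ lies in $(0,\tau)$, which proves the first claim. The second follows from $z^k-z^{k-1}=\rho(Aw^k+b-u^k)$.

(ii) The probability that some $r_i(w^0)$ lies in $(0,\tau]$ is at most $2\kappa n\tau$. If none does, then (5) and (6) give $\theta^k=0$ and $w^k=w^0$ by induction. $\square$

## 6. Applications.

### 6.1. Support Vector Machine.

The zero-one SVM of [19], without intercept, is (1) with $f=\frac\beta2\|w\|^2$, $a_i=-y_ix_i$ and $b_i=1$. Suppose that the two classes are Gaussian with identity covariance and means $\pm\overline x$. Let $s:=\|w\|$, let $\phi$ be the angle between $w$ and $\overline x$, and let $\Phi$ be the standard normal distribution function. The population objective is

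$$F(w)=\tfrac\beta2s^2+\Phi\big(1/s-\|\overline x\|\cos\phi\big).$$

**Corollary 2.** If $F(w^0)<1/2$ and $n\ge CpL^{12}$, then the conclusions of Corollary 1 hold, with constants depending only on $\beta$, $\|\overline x\|$, $F(w^0)$ and the bounds on $\mu/(n\rho)$.

*Proof.* Fix a level $F_0\in(F(w^0),1/2)$. The set $\{F\le F_0\}$ is compact, avoids the origin, and lies in $\{\cos\phi>0\}$. Since $r(w)$ is Gaussian with variance $s^2$, Assumptions 1 and 2 hold on a slightly larger annulus.

Critical points with $\cos\phi>0$ have $\phi=0$, and there $\partial_\phi^2F>0$. On this ray,

$$\partial_sF=s\big(\beta-t^3\Phi'(t-\|\overline x\|)\big),\qquad t=1/s .$$

The function $t^3\Phi'(t-\|\overline x\|)$ is strongly log-concave and tends to zero at $0$ and at $\infty$. Also, $F$ drops below its limit $1$ at $s=0$. So $\partial_sF$ has exactly two zeros, both simple: a local maximum with $F>1$, followed by a local minimum.

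Thus $\{F\le F_0\}$ contains a single critical point, and the Hessian there is positive definite. The inequality in Theorem 2(ii) follows by compactness. Its constant does not depend on $p$, because $F$ is a function of $(s,\phi)$. $\square$

### 6.2. Maximum Score Estimation.

Manski's model [13] is $y=\operatorname{sign}(t_*+\epsilon)$, where $\epsilon$ has conditional median zero and may otherwise depend on the covariates. If its conditional density is uniformly bounded above, and uniformly bounded below near zero, then Assumption 3(d) holds with $\gamma=1$.

Theorem 3 then prescribes $\tau=(p/n)^{1/3}$, which involves no unknown constant. After $\widetilde O((n/p)^{2/3})$ iterations, ADMM has estimation error $\widetilde O((p/n)^{1/3})$. Up to logarithms, this is the rate of the exact maximum score estimator [10, 15]. The iterate misclassifies at most $\widetilde O(n^{1/3}p^{2/3})$ more samples than a global minimizer of (1).

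### 6.3. Classification with Massart Noise.

Suppose that each label equals $\operatorname{sign}(t_*)$, except that it is flipped with a probability that depends arbitrarily on the covariates and is bounded away from $1/2$. This is Assumption 3(d) with $\gamma=0$. Hinge loss minimization can be inconsistent under such noise [1].

After $\widetilde O((n/p)^2)$ iterations, ADMM has estimation error $\widetilde O(p/n)$. It misclassifies at most $\widetilde O(p)$ more of the $n$ samples than a global minimizer.

### 6.4. Maximum Rank Correlation.

Consider the instance $Y=T(t_*+\epsilon)$ of Han's model [8], where $T$ is unknown and strictly increasing, and $\epsilon$ is independent of the covariates and has a bounded density. Form $n$ disjoint pairs of observations. For each pair, use the difference of the covariates as features and $\operatorname{sign}(Y-Y')$ as the label. Then $R_n$ is the fraction of discordant pairs.

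The variable $\epsilon-\epsilon'$ has a bounded, continuous, symmetric density that is positive at zero. So Assumption 3(d) holds with $\gamma=1$. If the differences of the covariates satisfy (a)–(c), the conclusions of Section 6.2 apply.

## 7. Conclusion.

On random data, ADMM with a moderate penalty is not trapped by the local minimizers of 0/1-COP. Its oscillating multipliers replace the zero-one loss by the continuous loss $\Psi$, and the primal iterates descend the resulting population objective. This gives near-global optimality and nearly minimax rates for the unmodified method, and it shows that the weight $\lambda$ should be corrected by the factor $12/\pi^2$.

The results make no worst-case claim, and the powers of $\log n$ have not been optimized. The analysis assumes a unit dual step and a fixed matrix $H$, so it does not cover the working-set method of [17]. Finding the averaged loss for that method and for other dual step sizes remains open.
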